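# Limits of approximate deconvolution models: suitability, necessity of subsequences, and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli and Lewandowski proved that, for the Helmholtz filter, a subsequence of solutions of the approximate deconvolution model converges to a filtered Leray–Hopf solution as the deconvolution order $N$ tends to infinity. For the same data we prove that the convergence is strong and that every limit is *suitable*, that is, satisfies the local energy inequality. This holds for a class of filters containing the Gaussian, and also for the Fourier–Galerkin method with spherical truncation. We then show that the subsequence cannot be dispensed with: for every initial datum and a dense set of forces, the sequence has continuum many limit points. Finally, for solutions in $L^4H^1$, we improve the known rate $N^{-1/4}$ to the optimal rate $N^{-3/4}$.

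## 1. Introduction

### 1.1 Setting

We work on $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$ with normalized measure and viscosity $1$. Other periods and viscosities follow by scaling. Put $\|a\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat a(k)|^2$, and let $\mathbf H^s$ be the corresponding space of real, divergence-free, mean-zero fields. The Leray projector $\mathbb P$ has symbol $P(k)=I-k\otimes k/|k|^2$, with $P(0)=0$. Fix $0<T<\infty$ and write

$$\mathcal L=\partial_t-\Delta,\qquad B(u)=\mathbb P\operatorname{div}(u\otimes u),\qquad \mathcal E^s=L^\infty(0,T;\mathbf H^s)\cap L^2(0,T;\mathbf H^{s+1}),\qquad \mathcal E=\mathcal E^0 .$$

Throughout, $u_0\in\mathbf H^0$ and $f\in L^2\mathbf H^{-1}$. The Navier–Stokes equations are

$$\mathcal Lu+B(u)=f,\qquad u(0)=u_0, \tag{NS}$$

with pressure $p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u\otimes u)$. We call a weakly continuous solution $u\in\mathcal E$ **suitable** if

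$$\Big[\frac12\int\phi|u|^2\Big]_s^t+\int_s^t\!\!\int\phi|\nabla u|^2\le\int_s^t\!\!\int\Big(\frac{|u|^2}2(\partial_t+\Delta)\phi+\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\phi\Big)+\int_s^t\langle f,\phi u\rangle \tag{1}$$

for all smooth $\phi\ge0$ on $[0,T]\times\mathbb T$, for $s=0$ and almost every $s>0$, and for all $t\in[s,T]$. Taking $\phi=1$ shows that suitable solutions are Leray–Hopf solutions.

An **admissible filter** is a Fourier multiplier $G$ with symbol $g(|k|)$, where $g:[0,\infty)\to(0,1]$ is continuous and nonincreasing, and $s'g(s')\le C_0\,sg(s)$ for $s'\ge s\ge1$. Examples are the Gaussian $e^{-\alpha^2s^2}$ and the generalized Helmholtz filters $(1+(\alpha s)^{2\sigma})^{-1}$ with $\sigma\ge1/2$. The Helmholtz filter is the case $\sigma=1$.

With $D_N=\sum_{n=0}^N(I-G)^n$, the approximate deconvolution model is

$$\mathcal Lw_N+G\operatorname{div}(D_Nw_N\otimes D_Nw_N)+\nabla q_N=Gf,\qquad \operatorname{div}w_N=0,\qquad w_N(0)=Gu_0. \tag{ADM}$$

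### 1.2 Previous results

**Convergence.** For the Helmholtz filter, Berselli and Lewandowski [BL] proved that a subsequence of $w_N$ converges to $Gu$ for some Leray–Hopf solution $u$. The convergence is weak-$*$ in $\mathcal E^1$ and strong in $L^r\mathbf H^1$ for $r<\infty$. Their published paper also treats generalized Helmholtz filters.

**Rates.** Assuming $u\in L^4\mathbf H^1$, Dunca and Lewandowski [DL] proved $\|w_N-Gu\|_{\mathcal E^\sigma}\le CN^{-1/(4\sigma)}$. They left convergence for the Gaussian filter as an open problem.

**Suitability.** Inequality (1) is the hypothesis of the partial regularity theory of [CKN]. It is known for limits of the Leray and hyperviscous regularizations [BCI], of finite element methods [Gu], and of the Voigt model [BS]. For the Fourier–Galerkin method it is stated as an open question in [BCI] and [BS]. I know of no later solution, and of no suitability result for (ADM) as $N\to\infty$.

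**Non-uniqueness.** Forced Leray–Hopf solutions need not be unique [ABC1, ABC2], and this happens for a dense set of forces in $L^1L^2$ [HZZ]. See [HQSZ] for a recent unforced construction. These results do not decide whether a given approximation scheme converges, since a scheme could always select one solution.

### 1.3 New results

Put $H_N=D_NG$, $J_N=H_N^{1/2}$ and $z_N=J_NG^{-1}w_N$. The last is the energy variable of [BL]. Then (ADM) is equivalent to

$$\mathcal Lz_N+J_NB(u_N)=J_Nf,\qquad u_N=J_Nz_N,\qquad z_N(0)=J_Nu_0. \tag{2}$$

Here $u_N=D_Nw_N$ and $q_N=Gp_N$, where $p_N=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u_N\otimes u_N)$.

We study (2) for any multipliers $H_N=J_N^2$ whose symbols $h_N(|k|)$ satisfy the following condition.

> **(H)** Each $h_N:[0,\infty)\to[0,1]$ is nonincreasing, and there are $C$ and $K_N\to\infty$ such that $h_N(s)\le CK_N/s$ and $1-h_N(s)\le C(s/K_N)^2$ for $s\ge1$.

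For an admissible filter, $h_N=1-(1-g)^{N+1}$. For large $N$ choose $K_N\ge1$ with $g(K_N)=1/(N+1)$. If $s\ge K_N$, then $h_N\le(N+1)g\le C_0K_N/s$. If $1\le s\le K_N$, then $1-h_N\le e^{-(N+1)g}\le e^{-K_N/(C_0s)}$. So (H) holds. We have $K_N\simeq N^{1/(2\sigma)}$ for the Helmholtz filters and $K_N\simeq(\log N)^{1/2}$ for the Gaussian.

Condition (H) also holds for $h_N=\mathbf 1_{[0,N]}$. In that case (2) is the **Fourier–Galerkin method**.

**Theorem 1 (suitability and strong convergence).** *Assume (H). Every subsequence has a further subsequence along which $u_N\to u$ in $\mathcal E^{-\delta}$ for all $\delta>0$, and $p_N\to p$ in $L^r((0,T)\times\mathbb T)$ for all $r<5/3$. Every such limit is a suitable solution of (NS).*

*For (ADM) with any admissible filter, in addition,*
$$\|G^{-1/2}(w_N-Gu)\|_{\mathcal E}\to0 .$$
*For the Helmholtz filter, $w_N\to Gu$ strongly in $C([0,T];\mathbf H^1)\cap L^2\mathbf H^2$, and $q_N\to Gp$ strongly in $L^2H^1$.*

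This settles the Gaussian problem of [DL], and the Galerkin question for spherical truncation. By [CKN], if also $f\in L^r((0,T)\times\mathbb T)$ with $r>5/2$, the singular set of every limit has zero one-dimensional parabolic Hausdorff measure.

**Theorem 2 (subsequences are necessary).** *Assume (H), and fix any $u_0\in\mathbf H^0$. For a dense set of forces $f\in L^2\mathbf H^{-1}$, the sequence $(u_N)$ has continuum many limit points in $L^2((0,T)\times\mathbb T)$. For (ADM), so does $(w_N)$.*

For the last theorem, let $v_N$ solve $\mathcal Lv_N=f-B(u_N)$ with $v_N(0)=u_0$. Then $z_N=J_Nv_N$ and $u_N=H_Nv_N$. For (ADM), $v_N=G^{-1}w_N$.

**Theorem 3 (optimal rate).** *Assume (H), and let $u\in\mathcal E$ solve (NS) with $\|u\|_{L^4\mathbf H^1}\le M$. Then*
$$\|v_N-u\|_{\mathcal E^{-1}}\le C_MK_N^{-3/2},$$
*and for fixed $u$ the left side is $o(K_N^{-3/2})$.*

*The uniform bound is optimal. There are $M,c>0$ such that, for each large $N$, some smooth solution with $u_0=0$, $\|f\|_{L^2\mathbf H^{-1}}\le1$ and $\|u\|_{L^4\mathbf H^1}\le M$ satisfies $\|v_N-u\|_{\mathcal E^{-1}}\ge cK_N^{-3/2}$.*

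For the Helmholtz filter this reads
$$\|w_N-Gu\|_{L^\infty\mathbf H^1\cap L^2\mathbf H^2}\le C_MN^{-3/4},$$
with the hypothesis and the norm for which [DL] obtained $N^{-1/4}$. For the Gaussian filter it gives $w_N-Gu=o((\log N)^{-3/4})$ in every $\mathcal E^s$.

The proof of Theorem 1 uses the curvature of spheres and does not cover truncation to cubes. Theorem 2 uses rough forces and makes no claim for $f=0$.

We often drop the index $N$ from $H_N$, $J_N$ and $K_N$. Constants $C$ never depend on $N$.

## 2. Basic estimates

By (H) and interpolation,
$$\|Jz\|_{L^4\mathbf H^1}\le CK^{1/2}\|z\|_{L^4\mathbf H^{1/2}}\le CK^{1/2}\|z\|_{\mathcal E}. \tag{3}$$
Hence a solution $z\in\mathcal E$ of the equation in (2) has $\partial_tz\in L^2\mathbf H^{-1}$ and belongs to $C([0,T];\mathbf H^0)$. Since $\langle JB(Jz),z\rangle=0$, the usual Galerkin construction gives a solution with
$$\|u_N\|_{\mathcal E}\le\|z_N\|_{\mathcal E}\le C\big(\|u_0\|_0+\|f\|_{L^2\mathbf H^{-1}}\big). \tag{4}$$

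Let $z,\tilde z\in\mathcal E$ solve this equation with forces $f,\tilde f$ and with the same, arbitrary, initial value. Test the difference of the equations with $z-\tilde z$, and use
$$|\langle B(a+e)-B(a),e\rangle|\le C\|a\|_1\|e\|_0^{1/2}\|e\|_1^{3/2}$$
with $a=J\tilde z$ and $e=J(z-\tilde z)$. The inequalities of Young and Gronwall give
$$\|z-\tilde z\|_{\mathcal E}\le C\exp\big(C\|J\tilde z\|_{L^4\mathbf H^1}^4\big)\,\|f-\tilde f\|_{L^2\mathbf H^{-1}}. \tag{5}$$
In particular, the solution is unique. For (ADM), $z_N\in\mathcal E$ is equivalent to $G^{-1/2}w_N\in\mathcal E$, because $1\le D_N\le N+1$. So these are the solutions studied in [BL] and [DL].

## 3. Dissipation does not concentrate on a Fourier shell

Let $S_n=\{k\in\mathbb Z^3:n\le|k|<n+1\}$, and let $\Pi_n$ be the projection onto these modes. Note that $\#S_n\le Cn^2$ for $n\ge1$.

The bound on $u_N\cdot\nabla u_N$ in $L^2L^1$ controls individual Fourier coefficients, as exploited in [BC]. This alone makes the error in the local energy balance bounded, but not small. The new observation is that the same bound forces the dissipation to vary slowly from shell to shell. Since the total dissipation is finite, each distant shell carries little of it.

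**Lemma 4.** *Let $F\in L^2(0,T;L^1(\mathbb T))$ be a vector field, and let $\mathcal Ly=\mathbb PF$ with $y(0)=0$. Let $J$ have symbol $j(|k|)$, where $j:[0,\infty)\to[0,1]$ is nonincreasing. Then, with an absolute constant $C$,*
$$\|\Pi_nJy\|^2_{L^2\mathbf H^1}\le Cn^{-1/4}\big(\|F\|_{L^2L^1}^2+\|Jy\|^2_{L^2\mathbf H^1}\big),\qquad n\ge1.$$

*Proof.* We may assume that $n$ is large and that both norms on the right are at most $1$. Fix $\psi\in C_c^\infty((-1,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Set
$$e_n=\sum_k\psi(|k|-n)\,|k|^2\int_0^T|\hat y(t,k)|^2\,dt .$$
We claim that
$$|e_{n+1}-e_n|\le Cn^{-1/2}. \tag{6}$$

*Step 1: freezing the heat kernel.* Let $\mu(t)=n^2\int_0^te^{-n^2(t-s)}F(s)\,ds$, so that $\|\mu\|_{L^2L^1}\le1$. We have $\|\hat F(\cdot,k)\|_{L^2_t}\le1$ for every $k$. If $\big||k|-n\big|\le3$, Young's convolution inequality gives
$$\big\|\,|k|\hat y(\cdot,k)-n^{-1}P(k)\hat\mu(\cdot,k)\big\|_{L^2_t}\le\int_0^\infty\big|\,|k|e^{-|k|^2s}-ne^{-n^2s}\big|\,ds\le Cn^{-2}.$$
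Each of the two functions on the left has norm at most $C/n$, and there are $O(n^2)$ such $k$. Therefore
$$e_{n+1}-e_n=\int_0^T\sum_k\overline{\hat\mu(t,k)}\cdot\sigma_n(k)\hat\mu(t,k)\,dt+O(n^{-1}),$$
where
$$\sigma_n(\xi)=n^{-2}\big[\psi(|\xi|-n-1)-\psi(|\xi|-n)\big]P(\xi).$$
The sum equals $\iint\mu(t,x)\cdot\Gamma_n(x-x')\mu(t,x')\,dx\,dx'$, with $\Gamma_n(x)=\sum_k\sigma_n(k)e^{ik\cdot x}$. So (6) follows if $\|\Gamma_n\|_{L^\infty}\le Cn^{-1/2}$.

*Step 2: the kernel.* By Poisson summation,
$$\Gamma_n(x)=\sum_{m\in\mathbb Z^3}I_n(x+2\pi m),\qquad I_n(x)=\int_{\mathbb R^3}\sigma_n(\xi)e^{i\xi\cdot x}\,d\xi .$$
Since $\|\sigma_n\|_{L^1}+\|\Delta^4\sigma_n\|_{L^1}\le C$, we have $|I_n(x)|\le C(1+|x|)^{-8}$.

For a second bound, let
$$\Theta(x)=\int_{S^2}P(\omega)e^{i\omega\cdot x}\,d\omega=4\pi(I+\nabla\otimes\nabla)\frac{\sin|x|}{|x|}.$$
Then $|\Theta(x)|+|x||\nabla\Theta(x)|\le C$, so $|\partial_r(r^2\Theta(rx))|\le Cr$ uniformly in $x$. In polar coordinates,
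$$I_n(x)=n^{-2}\int\psi(r-n)\big[(r+1)^2\Theta((r+1)x)-r^2\Theta(rx)\big]\,dr .$$
Hence $|I_n(x)|\le C/n$. The geometric mean of the two bounds is $Cn^{-1/2}(1+|x|)^{-4}$, which is summable over the lattice. This proves (6).

*Step 3: averaging over shells.* Let $\Lambda=\lfloor n^{1/4}\rfloor$, and consider the $\Lambda$ integers $n'$ with $n-\Lambda-1\le n'\le n-2$. The functions $\psi(|k|-n')$ have sum at most $3$. They are supported in $|k|<n$, where $j(|k|)\ge j(n)$. Thus $j(n)^2\sum_{n'}e_{n'}\le3$. By (6), $e_n\le e_{n'}+C\Lambda n^{-1/2}$ for each $n'$. Consequently
$$\|\Pi_nJy\|_{L^2\mathbf H^1}^2\le j(n)^2e_n\le3\Lambda^{-1}+C\Lambda n^{-1/2}\le Cn^{-1/4}.\qquad\square$$

## 4. Proof of Theorem 1

**Compactness.** By (4), $\partial_tz_N$ is bounded in $L^{4/3}\mathbf H^{-1}$. The Aubin–Lions–Simon lemma gives a subsequence such that $z_N\to u$ in $C([0,T];\mathbf H^{-\delta})\cap L^2\mathbf H^{1-\delta}$ for all $\delta>0$. Also $z_N\rightharpoonup u$ in $L^2\mathbf H^1$, and $z_N(t)\rightharpoonup u(t)$ in $\mathbf H^0$ for every $t$.

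By (H), $J_N\to I$ in the operator norm from $\mathbf H^s$ to $\mathbf H^{s-\delta}$. So $u_N$ converges to $u$ in the same senses. Since $u_N$ is bounded in $L^{10/3}_{t,x}$, it converges in $L^r_{t,x}$ for $r<10/3$. The Calderón–Zygmund inequality then gives $p_N\to p$ in $L^r_{t,x}$ for $r<5/3$. Passing to the limit in (2) shows that $u$ solves (NS).

**Strong convergence for (ADM).** Write
$$G^{-1/2}(w_N-Gu)=G^{1/2}(J^{-1}-I)z_N+G^{1/2}(z_N-u).$$
With $\kappa=(N+1)g$ we have $h_N\ge1-e^{-\kappa}\ge\kappa/(1+\kappa)$. Hence $0\le g^{1/2}(h_N^{-1/2}-1)\le(N+1)^{-1/2}$, and the first term tends to zero in $\mathcal E$. So does the second, because $g(s)\to0$ as $s\to\infty$, while $z_N-u$ is bounded in $\mathcal E$ and tends to zero in $\mathcal E^{-1}$.

Finally, $\mathcal E^{-1/4}\subset L^4L^{12/5}$, so $p_N\to p$ in $L^2L^{6/5}\subset L^2H^{-1}$. For the Helmholtz filter this gives $q_N\to Gp$ in $L^2H^1$.

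**The local energy inequality.** Let $\mathcal F_N=f-B(u_N)$, and test (2) with $\phi z_N$. Since $J(\phi z_N)=\phi u_N+[J,\phi]z_N$, we obtain
$$\begin{aligned}\Big[\frac12\int\phi|z_N|^2\Big]_s^t+\int_s^t\!\!\int\phi|\nabla z_N|^2={}&\int_s^t\!\!\int\Big(\frac{|z_N|^2}2(\partial_t+\Delta)\phi+\Big(\frac{|u_N|^2}2+p_N\Big)u_N\cdot\nabla\phi\Big)\\&+\int_s^t\langle f,\phi u_N\rangle+\int_s^t\langle\mathcal F_N,[J,\phi]z_N\rangle .\end{aligned}$$
Along a further subsequence, $z_N(s)\to u(s)$ strongly in $\mathbf H^0$ for $s=0$ and for almost every $s$. By the convergences above and weak lower semicontinuity, (1) follows once we prove
$$\mathcal C_N:=\int_0^T|\langle\mathcal F_N,[J_N,\phi]z_N\rangle|\,dt\to0. \tag{7}$$

By (4), $u_N\cdot\nabla u_N$ is bounded in $L^2L^1$. Since $\#S_n\le Cn^2$, this gives
$$\|\Pi_n\mathcal F_N\|_{L^2\mathbf H^{-1}}\le C\qquad\text{for all }n,N. \tag{8}$$

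Next write $z_N=J_Nv^0+J_Ny_N$, where
$$\mathcal Lv^0=f,\quad v^0(0)=u_0,\qquad \mathcal Ly_N=-\mathbb P(u_N\cdot\nabla u_N),\quad y_N(0)=0 .$$
The function $v^0\in L^2\mathbf H^1$ is fixed, and $J_Ny_N=z_N-J_Nv^0$ is bounded in $L^2\mathbf H^1$. By Lemma 4, the bounded sequence
$$\beta_n:=\sup_N\ \sup_{n'\ge n}\|\Pi_{n'}z_N\|_{L^2\mathbf H^1}\qquad(n\in\mathbb Z)$$
tends to zero as $n\to+\infty$.

Let $j_N=h_N^{1/2}$, extended by $1$ to negative arguments. The $k$-th Fourier coefficient of the commutator is
$$\sum_m\hat\phi(m)\big(j_N(|k|)-j_N(|k-m|)\big)\hat z_N(k-m).$$
Fix $m$ and put $d=\lceil|m|\rceil$. If $k\in S_n$ and $k\ne m$, then $k-m\in S_{n'}$ for some $n'$ with $|n'-n|\le d$. Moreover $|k|\le(1+|m|)|k-m|$, and
$$\big|j_N(|k|)-j_N(|k-m|)\big|\le\omega^N_{n,d}:=j_N(n-d)-j_N(n+d+1).$$
Cauchy–Schwarz on $(0,T)\times S_n$, together with (8), gives
$$\mathcal C_N\le C\sum_m(1+|m|)^2\sup_t|\hat\phi(t,m)|\ \sum_{n\ge1}\omega^N_{n,d}\,\beta_{n-d}.$$

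By telescoping, $\sum_n\omega^N_{n,d}\le2d+1$. For fixed $n$ and $d$, (H) gives $\omega^N_{n,d}\to0$ as $N\to\infty$. Since $\beta_n\to0$, the inner sum tends to zero for each $m$, and it is at most $C(1+|m|)$. The coefficients of $\phi$ decay rapidly, so dominated convergence proves (7). $\square$

## 5. Proof of Theorem 3

**A uniform bound.** We begin with the energy argument of [DL]. The field $\tilde z=Ju$ solves (2) with force $f+B(Hu)-B(u)$, and
$$\|B(Hu)-B(u)\|_{L^2\mathbf H^{-1}}\le C\|u\|_{L^4\mathbf H^1}\|(I-H)u\|_{L^4\mathbf H^{1/2}}\le CM^2K^{-1/2}.$$
By (5), $\|z_N-Ju\|_{\mathcal E}\le C_MK^{-1/2}$. This exactly compensates the loss in (3). Since $u_N=Hu+J(z_N-Ju)$, we get $\|u_N\|_{L^4\mathbf H^1}\le C_M$.

**The upper bound.** Put $d=v_N-u$ and $e=u_N-u=Hd-(I-H)u$. Then $d(0)=0$ and
$$\mathcal Ld=B(u)-B(u_N)=-\mathbb P\operatorname{div}(e\otimes u_N+u\otimes e). \tag{9}$$
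The embeddings $H^1\cdot H^1\subset W^{1,3/2}\subset H^{1/2}$ give, by duality, $\|a\otimes a'\|_{-1}\le C\|a\|_{-1/2}\|a'\|_1$ for mean-zero fields. Let $m(t)=\|u\|_1+\|u_N\|_1$. Testing (9) with $(-\Delta)^{-1}d$ yields
$$\frac12\frac{\mathrm d}{\mathrm dt}\|d\|_{-1}^2+\|d\|_0^2\le Cm\Big(\|d\|_{-1}^{1/2}\|d\|_0^{1/2}+\|(I-H)u\|_{-1/2}\Big)\|d\|_0 .$$
By Young's inequality,
$$\frac{\mathrm d}{\mathrm dt}\|d\|_{-1}^2+\|d\|_0^2\le Cm^4\|d\|_{-1}^2+Cm^2\|(I-H)u\|_{-1/2}^2 .$$
Since $\|m\|_{L^4}\le C_M$, Gronwall's inequality gives
$$\|d\|_{\mathcal E^{-1}}\le C_M\|(I-H)u\|_{L^4\mathbf H^{-1/2}}.$$
By (H), $(K_N/s)^{3/2}(1-h_N(s))$ is uniformly bounded for $s\ge1$, and it tends to zero for each fixed $s$. Both upper bounds follow, the second by dominated convergence.

**Optimality.** Choose divergence-free fields $U,\Phi\in C_c^\infty((0,1)\times B_1)$ with $\iint U\otimes U:\nabla\Phi>0$. For example, take nonzero bump functions $\eta(t)\ge0$ and $\psi\in C_c^\infty(B_{1/2})$. Let $U=\eta\,(\partial_3\psi,0,-\partial_1\psi)$, and let $\Phi$ equal $\eta\,(x_1,-x_2,0)$ on $B_{1/2}$.

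For small $\ell$ set
$$u=\ell^{-1}U(t/\ell^2,x/\ell),\qquad f=\mathcal Lu+B(u).$$
Then $\|u\|_{L^4\mathbf H^1}$ does not depend on $\ell$. Using $L^{6/5}\subset H^{-1}$, we find $\|f\|_{L^2\mathbf H^{-1}}\le C\ell^{1/2}$ and
$$\|Hu\|_{L^2L^2}\le CK\|u\|_{L^2\mathbf H^{-1}}\le CK\ell^{5/2}.$$
Test (9) with $\Phi(t/\ell^2,x/\ell)$ and use $u_N=Hd+Hu$. This gives
$$c\,\ell^2\le C\ell^{1/2}\|d\|_{L^2L^2}+C\ell^{-1}\big(\|d\|_{L^2L^2}+K\ell^{5/2}\big)^2 .$$
Thus $D=\ell^{-3/2}\|d\|_{L^2L^2}$ satisfies $c\le CD+C(D+K\ell)^2$. Take $\ell=c'/K$ with a sufficiently small constant $c'$. Then $D$ is bounded below by a positive constant. $\square$

## 6. Proof of Theorem 2

We start from a force with a one-parameter family of solutions that persists under small perturbations. Adding the modelling error to the force makes the $N$-th model follow any chosen member of the family. This change is not small enough, in the relevant norm, to preserve the family. We therefore also add a fast oscillation. It is almost invisible to the $N$-th model, while in (NS) its Reynolds stress cancels the added term. The family survives, and we repeat with another member and a larger $N$.

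Non-uniqueness through self-similar instability follows Jia–Šverák [JS] and [ABC1]. Generating a prescribed stress by oscillations is an idea from convex integration [DS].

### 6.1 The unstable flow and the function spaces

Write $a\odot a'=a\otimes a'+a'\otimes a$. We use the following published result.

**Theorem** ([ABC1, Theorem 1.3(A)]). *There are a divergence-free $\bar U\in C_c^\infty(\mathbb R^3)$, a number $\lambda$ with $\operatorname{Re}\lambda>0$, and a nonzero, complex, divergence-free $\eta\in\bigcap_kH^k(\mathbb R^3)$ such that*
$$\tfrac12(1+x\cdot\nabla)\eta+\Delta\eta-\mathbb P\operatorname{div}(\bar U\odot\eta)=\lambda\eta .$$

Let $\operatorname{supp}\bar U\subset B_R$ and $\bar u(t,x)=t^{-1/2}\bar U(x/\sqrt t)$. In this section time runs over $(0,\tau]$, where $\tau\le1$ and $R\sqrt\tau\le1$. We may thus regard $\bar u$ as a field on $\mathbb T$. By scaling,
$$\|\bar u\|_0\le Ct^{1/4},\qquad\|\bar u\|_{3/4}\le Ct^{-1/8},\qquad\|\mathcal L\bar u\|_{-1}+\|\bar u\otimes\bar u\|_{L^2}\le Ct^{-1/4}. \tag{10}$$

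For a number $b>0$ chosen below, define
$$\|v\|_X=\sup_{0<t\le\tau}t^{1/8-b}\|v(t)\|_{3/4},\qquad\|F\|_Y=\sup_{0<t\le\tau}t^{1/4-b}\|F(t)\|_{L^2}.$$
The Banach space $X$ consists of the $v\in C((0,\tau];\mathbf H^{3/4})$ whose weighted norm at time $t$ tends to zero as $t\to0$. The space $Y$ is defined in the same way for matrix fields $F\in C((0,\tau];L^2)$. Note that $Y\subset L^2L^2$. Set
$$\mathcal DF(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}F(s)\,ds .$$
We have $\|e^{t\Delta}\mathbb P\operatorname{div}F\|_{3/4}\le Ct^{-7/8}\|F\|_{L^2}$ and $\mathbf H^{3/4}\subset L^4$. Hence $\mathcal D$ maps $Y$ to $X$ and, uniformly in $\tau$,
$$\|\mathcal DF\|_X\le C\|F\|_Y,\qquad\|v\otimes v'\|_Y\le C\|v\|_X\sup_tt^{1/8}\|v'(t)\|_{3/4}. \tag{11}$$
The last supremum is at most $C$ for $v'=\bar u$ or $H\bar u$, and at most $\|v'\|_X$ for $v'\in X$.

### 6.2 A persistent family of solutions

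Put $\mathcal Mv=\bar u\odot v$.

**Lemma 5.** *There are $b\in(0,1/48)$ and $C_1$ such that, for all small $\tau$, the operator $I-\mathcal D\mathcal M$ on $X$ has a nontrivial kernel and a right inverse $\mathcal R$ with $\|\mathcal R\|\le C_1$.*

*Proof.* Let $Z\subset Y$ be the closed subspace of fields supported in $|x|\le R\sqrt t$. Then $\mathcal M$ maps $X$ boundedly into $Z$. It suffices to prove the statement for $I-\mathcal M\mathcal D$ on $Z$. Indeed, if $\mathcal Q$ is a right inverse of that operator, take $\mathcal R=I+\mathcal D\mathcal Q\mathcal M$. If $0\ne F=\mathcal M\mathcal DF$, then $\mathcal DF$ is a nonzero element of $\ker(I-\mathcal D\mathcal M)$.

Elements of $Z$ can also be viewed as fields on $\mathbb R^3$. Let $\mathcal D_0$ be the whole-space version of $\mathcal D$. We first treat the bounded operator $I-\mathcal M\mathcal D_0$ on $Z$. This problem is scale invariant, so in Steps 1–3 we take $\tau=1$.

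*Step 1: the period map.* Consider on $\mathbb R^3$ the linear equation
$$\mathcal Lv+\mathbb P\operatorname{div}(\mathcal Mv+F)=0. \tag{12}$$
On $[1,4]$ it is well posed for divergence-free $L^2$ data. For $F=0$, define $\mathcal T:v(1)\mapsto2v(4,2\,\cdot)$. Without the term $\mathcal Mv$, this operator would have norm at most $2^{-1/2}$.

The contribution of $\mathcal Mv$ is compact. Indeed, $v(1)\mapsto v$ is bounded into $L^2(1,4;H^1)\cap H^1(1,4;H^{-1})$. Since $\bar u$ has compact support, $v(1)\mapsto\mathcal Mv$ is compact into $L^2((1,4)\times\mathbb R^3)$. The Duhamel integral at time $4$ maps this space boundedly into $L^2$.

It follows that $\mathcal T$ has only finitely many spectral values of modulus at least $1$. Fix $0<b<\min(\operatorname{Re}\lambda,1/48)$ such that none has modulus $4^b$. Let $\pi_-$ and $\pi_+$ be the spectral projections for the inside and the outside of that circle. They preserve real fields, and for some $\gamma<1$,
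$$\|\mathcal T^n\pi_-\|\le C(4^b\gamma)^n,\qquad\|\mathcal T^{-n}\pi_+\|\le C(4^{-b}\gamma)^n\qquad(n\ge0).$$
Here inverses are taken on the range of $\pi_+$.

*Step 2: a right inverse.* Let $F\in Z$. For $n\le-1$, solve (12) on $[1,4]$ with source $4^nF(4^nt,2^nx)$ and zero initial value, and let $y_n=2v(4,2\,\cdot)$. Then $4^{-nb}\|y_n\|_{L^2}$ is at most $C\|F\|_Y$ and tends to zero as $n\to-\infty$. For $n\le0$ set
$$x_n=\sum_{i<n}\mathcal T^{n-1-i}\pi_-y_i-\sum_{n\le i\le-1}\mathcal T^{n-1-i}\pi_+y_i .$$
By Step 1, $4^{-nb}\|x_n\|_{L^2}$ has the same two properties. Also $x_{n+1}=\mathcal Tx_n+y_n$.

On each interval $[4^n,4^{n+1}]$, solve (12) with initial condition $2^nv(4^n,2^n\cdot)=x_n$. The recurrence says that these pieces join continuously. We obtain a solution on $(0,1]$ for which $t^{-1/4-b}\|v(t)\|_{L^2}$ is at most $C\|F\|_Y$ and tends to zero as $t\to0$.

Since $\|\bar u\|_{L^\infty}\le Ct^{-1/2}$, we have $\mathcal Mv\in Z$. Duhamel's formula gives $v=\mathcal D_0(\mathcal Mv+F)$. So $\mathcal Q_0F=\mathcal Mv+F$ defines a bounded right inverse of $I-\mathcal M\mathcal D_0$.

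*Step 3: the kernel.* Multiply $\eta$ by a constant so that $\operatorname{Re}\eta\ne0$. Then $v=t^{-1/2}\operatorname{Re}(t^\lambda\eta(x/\sqrt t))$ is a nonzero solution of (12) with $F=0$, and $\|v(t)\|_{L^2}\le Ct^{1/4+\operatorname{Re}\lambda}$. Hence $v=\mathcal D_0\mathcal Mv$, and $F_\circ=\mathcal Mv\in Z$ is a nonzero element of the kernel.

*Step 4: the torus.* The field $\mathcal DF$ is the periodization of $\mathcal D_0F$. The whole-space kernel of $e^{t\Delta}\mathbb P\operatorname{div}$ satisfies the Oseen bound $C(|x|+\sqrt t)^{-4}$. Summing over the nonzero lattice translates, we get for $F\in Z$ and $|x|\le1$
$$|(\mathcal D-\mathcal D_0)F(t,x)|\le C\int_0^t\|F(s)\|_{L^1}\,ds\le Ct^{3/2+b}\|F\|_Y .$$
As $\|\bar u\|_0\le Ct^{1/4}$, the operator $\mathcal S=\mathcal M(\mathcal D-\mathcal D_0)$ has norm at most $C\tau^2$ on $Z$. For small $\tau$, $\mathcal Q=\mathcal Q_0(I-\mathcal S\mathcal Q_0)^{-1}$ is a uniformly bounded right inverse of $I-\mathcal M\mathcal D$. Moreover, $F_\circ+\mathcal Q\mathcal SF_\circ$ is a nonzero element of its kernel. $\square$

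Fix this $b$ and a kernel element $v_\circ$ with $\|v_\circ\|_X=1$. For a bounded affine map $E:X\to X$, put $\|E\|=\sup_{\|v\|_X\le1}\|E(v)\|_X$. By (11) and the contraction principle, there is $\epsilon_0>0$, independent of small $\tau$, with the following property. For $|\theta|\le\epsilon_0$ and $\|E\|\le\epsilon_0$, the equation
$$v=\theta v_\circ+\mathcal R\big[\mathcal D(v\otimes v)+E(v)\big]$$
has a unique solution $v(\theta,E)$ in a fixed small ball of $X$.

This solution is continuous in $(\theta,E)$. For fixed $E$ it is injective in $\theta$, because the equation recovers $\theta$ from $v$. Applying $I-\mathcal D\mathcal M$ gives
$$v=\mathcal D(\bar u\odot v+v\otimes v)+E(v). \tag{13}$$

### 6.3 An oscillation that cancels the modelling error

Let $R_N=H_N\bar u\otimes H_N\bar u-\bar u\otimes\bar u$. For a field $\varphi$ at time $t$, put
$$[\varphi]=t^{1/2}\|\hat\varphi\|_{\ell^1}+t^{-1/4}\|\hat\varphi\|_{\ell^2},\qquad\text{so that}\qquad\|\varphi\otimes\varphi'\|_{L^2}\le t^{-1/4}[\varphi][\varphi'].$$
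The Fourier coefficients of $\bar u(t)$ are $t\,\Psi(\sqrt t\,k)$ for a Schwartz function $\Psi$. So the $\mathbb R^6$-valued field $V=(H_N\bar u,\bar u)$ satisfies
$$[V]+t^{1/2}[\nabla V]+t[\partial_tV]\le C. \tag{14}$$
Condition (H) implies $1-h_N(s)\le Cs/K_N$. Hence
$$\|R_N(t)\|_{L^2}\le Ct^{-1/4}\min\{1,(K_N\sqrt t)^{-1}\},\qquad\text{and so}\qquad\|R_N\|_{L^2L^2}\to0. \tag{15}$$

**Lemma 6.** *There is a sequence $\delta_N\to0$ with the following property. For each large $N$ and each $\rho>0$, there are a smooth, divergence-free, mean-zero field $W$ and a smooth function $\chi:[0,\tau]\to[0,1]$. Both vanish near $t=0$, $\chi=1$ for $t\ge\rho$, and:*

1. $\|\mathcal LW\|_{L^2\mathbf H^{-1}}+\|W\|_{\mathcal E}+\|H_NW\|_X\le\delta_N$;
2. $\|\mathcal D(W\otimes W-\chi R_N)\|_X\le\delta_N$;
3. $\|\mathcal D(W\odot\varphi)\|_X\le\delta_N\sup_tt^{1/8}\|\varphi(t)\|_{3/4}$ *for all* $\varphi\in C((0,\tau];\mathbf H^{3/4})$.

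*Proof.* *Algebra.* For $y=(y',y'')\in\mathbb R^6$ let $Q(y)=y'\otimes y'-y''\otimes y''$, so that $R_N=Q(V)$. Let $e$ range over the three coordinate vectors $\mathbf e_i$ and the six vectors $\mathbf e_i\pm\mathbf e_{i'}$ with $i<i'$. The nine matrices $e\otimes e$ span the symmetric matrices and sum to $5I$.

Write $Q(y)=\sum_eq_e(y)\,e\otimes e$ with quadratic forms $q_e$. For large $C_*$, each $q_e+C_*|y|^2$ is a sum of squares of linear forms. So there are finitely many linear forms $\ell_i$ and integer vectors $e_i$ with
$$\sum_i\ell_i(y)^2\,e_i\otimes e_i=Q(y)+5C_*|y|^2I. \tag{16}$$
Choose nonzero integer vectors $k_{0,i}$ and $k_{1,i}$ orthogonal to $e_i$, all pairwise non-parallel. After multiplying them by a large integer, each lies at distance at least $40$ from the line spanned by any other. Put $\xi_{n,i}=4^nk_{n\bmod2,\,i}$.

*Construction.* Choose $\chi_0\in C_c^\infty((1/8,8))$ such that the functions $\chi_n(t)=\chi_0(8^nt)$ satisfy $\sum_{n\in\mathbb Z}\chi_n^2=1$ on $(0,\infty)$. Choose $n_0$ so that $t_N=8^{-n_0}$ satisfies $K_N\simeq t_N^{-25/48}$. Choose $n_1\ge n_0$ with $8^{-n_1}\le\rho$. Let $V_n$ be the truncation of $V$ to $|k|\le4^n$, and set
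$$\widetilde W=\sqrt2\sum_{n=n_0}^{n_1}\sum_i\chi_n\,\ell_i(V_n)\,e_i\cos(\xi_{n,i}\cdot x),\qquad W=\mathbb P\widetilde W,\qquad\chi=\sum_{n\le n_1}\chi_n^2 .$$
We prove the lemma with $\delta_N=C\kappa_N$, where $\kappa_N=t_N^{1/48-b}$. No constant below depends on $n_1$.

The field $W$ vanishes for $t\ge8t_N$. At a given time at most two consecutive $n$ contribute, and they satisfy $\frac14t^{-2/3}\le4^n\le4t^{-2/3}$. The amplitudes therefore have frequencies at most $4t^{-2/3}$. The active vectors $\xi_{n,i}$, and the sums and differences of distinct active vectors, have length at least $10t^{-2/3}$. In particular, $W$ has frequencies between $6t^{-2/3}$ and $Ct^{-2/3}$.

Because $e_i\perp\xi_{n,i}$, only the amplitudes are differentiated in $\operatorname{div}\widetilde W$. Using $\widetilde W-W=\nabla\Delta^{-1}\operatorname{div}\widetilde W$ and (14), we obtain, for active $n$,
$$[W]+[\widetilde W]+t[\partial_tW]\le C,\qquad[W-\widetilde W]+[V-V_n]\le Ct^{1/6}. \tag{17}$$

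*Proof of 1.* By (17) and the frequency bounds, $\|\mathcal LW(t)\|_{-1}\le Ct^{-5/12}$. Hence $\|\mathcal LW\|_{L^2\mathbf H^{-1}}\le Ct_N^{1/12}$. The energy estimate for the heat equation gives the same bound for $\|W\|_{\mathcal E}$. By (H), for $t\le8t_N$,
$$t^{1/8-b}\|HW\|_{3/4}\le CKt^{1/8-b}\|W\|_{-1/4}\le CKt^{13/24-b}\le C\kappa_N .$$

*Two kinds of error.* We claim that a measurable matrix field $F$ supported in $t\le8t_N$ satisfies $\|\mathcal DF\|_X\le C\kappa_N$ in either of the following cases.

* **(a)** $\|F(t)\|_{L^2}\le Ct^{-1/8}$.
* **(b)** $\|F(t)\|_{L^2}\le Ct^{-1/4}$, and $F(t)$ contains only frequencies $|k|\ge t^{-2/3}$.

Case (a) follows from the first estimate in (11). In case (b),
$$\|e^{(t-s)\Delta}\mathbb P\operatorname{div}F(s)\|_{3/4}\le C(t-s)^{-15/16}\|F(s)\|_{-1/8},$$
and $\|F(s)\|_{-1/8}\le Cs^{-1/6}\le C\kappa_Ns^{b-3/16}$ for $s\le8t_N$. Integrating in $s$ gives $C\kappa_Nt^{b-1/8}$, as claimed.

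*Proof of 2.* Expand the products of cosines and use (16). This shows that $\widetilde W\otimes\widetilde W$ equals $\sum_{n=n_0}^{n_1}\chi_n^2Q(V_n)$, plus a scalar function times $I$, plus an error of type (b). The operator $\mathcal D$ annihilates scalar functions times $I$.

By (17), replacing $\widetilde W$ by $W$ and $Q(V_n)$ by $R_N$ produces errors of type (a). What remains is $\sum_{n<n_0}\chi_n^2R_N$. It is supported in $t\ge t_N$, so by (15) its $Y$ norm is at most $CK^{-1}t_N^{-1/2-b}\le C\kappa_N$.

*Proof of 3.* Assume $\|\varphi(t)\|_{3/4}\le t^{-1/8}$, and split $\varphi=\varphi_{\rm lo}+\varphi_{\rm hi}$ at frequency $t^{-2/3}$. Since $\|W\|_{L^4}+\|\varphi_{\rm lo}\|_{L^4}\le Ct^{-1/8}$, the field $W\odot\varphi_{\rm lo}$ is of type (b). Since $\|W\|_{L^\infty}\le Ct^{-1/2}$ and $\|\varphi_{\rm hi}\|_0\le t^{3/8}$, the field $W\odot\varphi_{\rm hi}$ is of type (a). $\square$

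### 6.4 The iteration

Fix $u_0$, a force $f_*$, and $\varepsilon>0$. Apply Theorem 1 to the data $(u_0,f_*)$. It gives a subsequence of $u_N$ converging in $L^2\mathbf H^{3/4}$. So there are $t_0\in(0,T)$ and an infinite set $\mathcal N$ of indices along which $u_N(t_0)\to a$ in $\mathbf H^{3/4}$.

We change the force only on $(t_0,t_0+\tau)\subset(0,T)$. This does not affect the values $\zeta_N=z_N(t_0)$. Shift time so that $t_0=0$. From now on $N\in\mathcal N$, so that $J_N\zeta_N\to a$ in $\mathbf H^{3/4}$.

Call $(A,F)\in X\times Y$ a *configuration* if $A\in\mathcal E$, $\mathcal LA\in L^2\mathbf H^{-1}$ and $A(0)=a$. Associate with it the force and the affine map
$$f=\mathcal L(\bar u+A)+\mathbb P\operatorname{div}(\bar u\otimes\bar u+F),\qquad E(v)=\mathcal D\big[A\odot(\bar u+v)+A\otimes A-F\big].$$
Suppose $\|E\|\le\epsilon_0$, and let $v=v(\theta,E)$ and $U=\bar u+A+v$. Then (13) reads $v=\mathcal D(U\otimes U-\bar u\otimes\bar u-F)$. Hence
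$$U\in\mathcal E,\qquad\mathcal LU+B(U)=f,\qquad U(0)=a. \tag{18}$$

Start with $A_0=e^{t\Delta}a$ and $F_0=0$. Then $\|A_0\|_X\le\tau^{1/8-b}\|a\|_{3/4}$, and $\|f_0\|_{L^2\mathbf H^{-1}}\le C\tau^{1/4}$ by (10). Fix $\tau$ so small that Lemma 5 applies and
$$\|E_0\|\le\epsilon_0/2,\qquad\|f_0-f_*\|_{L^2(0,\tau;\mathbf H^{-1})}<\varepsilon/2 .$$
Let $(\theta_m)_{m\ge0}$ be dense in $[-\epsilon_0,\epsilon_0]$.

**The inductive step.** Let $(A_m,F_m)$ be a configuration with $\|E_m\|\le\epsilon_0$. Put $\varphi=A_m+v(\theta_m,E_m)\in X$ and $U_m=\bar u+\varphi$. For $N$ and $\rho$ to be chosen, take $W$ and $\chi$ from Lemma 6, and define
$$\tilde z=J(U_m+W)+e^{t\Delta}(\zeta_N-Ja),\qquad\tilde u=J\tilde z .$$
Then $\tilde z(0)=\zeta_N$ and $\tilde u=H\bar u+\varphi+\varphi_N$, where
$$\varphi_N=(H-I)\varphi+HW+e^{t\Delta}(J\zeta_N-Ha).$$

In this step, all limits are taken as $N\to\infty$ and are uniform in $\rho$. The curve $t^{1/8-b}\varphi(t)$ has relatively compact range in $\mathbf H^{3/4}$, so $(H-I)\varphi\to0$ in $X$. By Lemma 6 and the choice of $\mathcal N$, it follows that $\varphi_N\to0$ in $X$. In particular, $\tilde u\to U_m$ in $L^2L^2$.

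Next,
$$\Sigma_N:=\tilde u\otimes\tilde u-U_m\otimes U_m-R_N=(H\bar u-\bar u)\odot\varphi+(H\bar u+\varphi)\odot\varphi_N+\varphi_N\otimes\varphi_N$$
tends to zero in $Y$. For the last two terms this follows from (11). For the first, note that $t^{1/8}\|H\bar u-\bar u\|_{3/4}$ is bounded and tends to zero locally uniformly on $(0,\tau]$, while $t^{1/8-b}\|\varphi(t)\|_{3/4}\to0$ as $t\to0$.

Define the next configuration by
$$A_{m+1}=A_m+W,\qquad F_{m+1}=F_m+\chi R_N+\Sigma_N .$$
It lies in $X\times Y$ because $W$ and $\chi$ vanish near $t=0$. The increments are
$$\begin{aligned}f_{m+1}-f_m&=\mathcal LW+\mathbb P\operatorname{div}(\chi R_N+\Sigma_N),\\(E_{m+1}-E_m)(v)&=\mathcal D\big[W\odot(\bar u+A_m+v)+(W\otimes W-\chi R_N)-\Sigma_N\big].\end{aligned}$$
By Lemma 6 and (15),
$$\|f_{m+1}-f_m\|_{L^2\mathbf H^{-1}}+\|E_{m+1}-E_m\|+\|A_{m+1}-A_m\|_{\mathcal E}+\|\tilde u-U_m\|_{L^2L^2}\longrightarrow0. \tag{19}$$

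By (18),
$$\mathcal L\tilde z+JB(\tilde u)=J\big[f_m+\mathcal LW+\mathbb P\operatorname{div}(R_N+\Sigma_N)\big]=J\big[f_{m+1}+\mathbb P\operatorname{div}((1-\chi)R_N)\big].$$
By (15), $\|(1-\chi)R_N\|_{L^2L^2}\le C\rho^{1/4}$. For fixed $N$, the norm $\|\tilde z\|_{\mathcal E}$ is bounded independently of $\rho$. Let $u_N[f]$ denote the velocity of the $N$-th model with force $f$ and $z_N(0)=\zeta_N$. By (3) and (5), there is $\Lambda_{m,N}\ge1$, independent of $\rho$, such that for every force $f$,
$$\|u_N[f]-\tilde u\|_{L^2L^2}\le\Lambda_{m,N}\big(\|f-f_{m+1}\|_{L^2\mathbf H^{-1}}+\rho^{1/4}\big). \tag{20}$$

We now choose the parameters, in this order. First take $N=N_m$ larger than all earlier indices, and so large that, for every $\rho$, the left side of (19) is at most
$$2^{-m-2}\min\{\varepsilon,\epsilon_0,\Lambda_0^{-1},\dots,\Lambda_{m-1}^{-1}\}.$$
Set $\Lambda_m=\Lambda_{m,N_m}$. Then take $\rho$ with $\Lambda_m\rho^{1/4}\le2^{-m}$. The increments of $E$ sum to at most $\epsilon_0/2$, so $\|E_{m+1}\|\le\epsilon_0$ and the induction continues.

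**Conclusion.** The sequences $f_m$, $E_m$ and $A_m$ converge, in the norms of (19), to limits $f$, $E_\infty$ and $A_\infty$. They satisfy
$$\|f-f_*\|_{L^2\mathbf H^{-1}}<\varepsilon,\qquad\|E_\infty\|\le\epsilon_0,\qquad\Lambda_m\|f-f_{m+1}\|_{L^2\mathbf H^{-1}}\le2^{-m}.$$
By (19) and (20), $u_{N_m}[f]-U_m\to0$ in $L^2L^2$.

Given $\theta\in[-\epsilon_0,\epsilon_0]$, choose a subsequence along which $\theta_m\to\theta$. By continuity of $v(\cdot,\cdot)$, along this subsequence
$$u_{N_m}[f]\longrightarrow\bar u+A_\infty+v(\theta,E_\infty)\qquad\text{in }L^2((0,\tau)\times\mathbb T).$$
These limits are distinct for distinct $\theta$.

Undo the time shift and extend $f$ by $f_*$. By Theorem 1, each of these subsequences has a further subsequence converging on all of $(0,T)$. The limits $u^\theta$ are distinct suitable solutions with the same data $(u_0,f)$. For (ADM), the corresponding limits of $w_N$ are $Gu^\theta$, which are distinct because $G$ is injective. $\square$
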